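\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[sc]{mathpazo}
\usepackage{amssymb,array,booktabs,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcolumntype{C}{>{$}c<{$}}
\newcolumntype{L}{>{$}l<{$}}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\LK}{\mathrm{K}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bR}{\mathbb{R}}

\begin{document}

\title[Harmonic structures and decomposable forms]
{Harmonic structures from three decomposable forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Conti and Madsen that eleven
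nilpotent Lie groups of dimension \(8\), and hence their compact
quotients, carry a closed non-parallel \(4\)-form with stabiliser
\(\Sp(2)\Sp(1)\). We express this form through three decomposable forms
and the square of a \(2\)-form. Two brief computations then cover all
eleven cases, with no use of half-flat structures or of the
classification of nilpotent Lie algebras.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

An \(\Sp(n)\Sp(1)\)-structure in dimension \(4n\geqslant8\) is encoded by
a \(4\)-form \(\Omega\), and is called quaternionic K\"ahler when
\(\Omega\) is parallel. By a theorem of Swann \cite{Swann}, the equation
\(d\Omega=0\) already forces this if \(n\geqslant3\). Dimension \(8\) is
the exception. Following \cite{CM}, we call an
\(\Sp(2)\Sp(1)\)-structure \emph{harmonic} if \(\Omega\) is closed
without being parallel.

The first compact example is Salamon's product of a \(6\)-dimensional
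nilmanifold with a \(2\)-torus \cite{Salamon:parallel}, a construction
pursued by Giovannini \cite{Giovannini}. Conti and Madsen \cite{CM}
passed from six dimensions to seven and obtained the list that concerns
us here. Since then, harmonic structures have been found on the
simply-connected manifold \(\mathrm G_2/\SO(4)\) \cite{CMS}, and Fowdar
\cite{Fowdar} has shown that a compact example cannot be Einstein with
non-negative scalar curvature.

Let \(N_i\) be the simply-connected Lie group with the Lie algebra
\(\n_i\) of Table~\ref{table:algebras}, and put \(\LK_i=\bR\times N_i\).
The structure constants are rational, so \(\LK_i\) contains lattices
\cite{Malcev}; let \(\Gamma_i\) be any of them. Our purpose is to give an
elementary proof of the following result.

\begin{theorem}[{\cite[Theorem 1.1]{CM}}]
\label{thm:main}
For \(1\leqslant i\leqslant11\), there is a left-invariant harmonic
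\(\Sp(2)\Sp(1)\)-structure on \(\LK_i\), and hence a harmonic
\(\Sp(2)\Sp(1)\)-structure on the nilmanifold
\(M_i=\Gamma_i\backslash\LK_i\).
\end{theorem}

\begin{table}[htp]
\centering
\begin{tabular}{LL}
\toprule
\n_1    & (0,0,0,12,23,-13,26-34-16+25)\\
\n_2    & (0,0,0,0,0,12,13)\\
\n_3    & (0,0,0,0,12-34,13+24,14)\\
\n_4    & (0,0,0,0,12+34,23,24)\\
\n_5    & (0,0,0,0,12,13,34)\\
\n_6    & (0,0,0,12,13,23+14,25+34)\\
\n_7    & (0,0,0,12,13,15+35,25+34)\\
\n_8    & (0,0,0,0,0,12,34)\\
\n_9    & (0,0,0,0,0,12,14+23)\\
\n_{10} & (0,0,0,0,0,13+42,14+23)\\
\n_{11} & (0,0,0,0,12,13,14+25)\\
\bottomrule
\end{tabular}
\medskip
\caption{The algebras of \cite{CM}. Each row lists \(dn^1,\dots,dn^7\)
for a coframe \(n^1,\dots,n^7\), with \(jk\) standing for
\(n^j\wedge n^k\).}
\label{table:algebras}
\end{table}

The argument in \cite{CM} sets up two procedures for extending a
half-flat structure on a \(6\)-dimensional Lie algebra by a derivation.
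It then presents five examples or families of examples, leaving their
verification to the reader, and recognises several of the underlying
algebras by means of Gong's classification \cite{Gong}.

We start instead from one identity. If \(x_i,y_i\),
\(1\leqslant i\leqslant4\), is any coframe and \(x_i+y_i+z_i=0\), then
\[
x_1\wedge\dots\wedge x_4+y_1\wedge\dots\wedge y_4
+z_1\wedge\dots\wedge z_4-\tfrac14\Bigl(\sum_i x_i\wedge y_i\Bigr)^2
\]
has stabiliser \(\Sp(2)\Sp(1)\). The four summands are easy to
differentiate. We do so once for \(\n_1\), and once for a linear family
of structure equations that contains the other ten algebras. The
isomorphisms with Table~\ref{table:algebras} are explicit, and all
computations are carried out in the text.

The ingredients have precedents. The use of three Lagrangian subspaces
comes from the \(6\)-dimensional constructions of
\cite{Salamon:parallel,Giovannini}; see also \cite{Catellani}. Up to
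normalisation, the forms \(\omega\), \(X\pm Y\) and \(Z\) below occur in
the \(\SL(3,\bR)\) construction of \cite[Proposition 3.4]{CM}, and our
structure equations were found by rewriting and simplifying the examples
of that paper. What we contribute is the shorter and more uniform
argument, which relies on no result from these sources.

\section{Dimensional reduction in a symmetric coframe}
\label{sec:reduction}

From now on, juxtaposition denotes the wedge product, and
\(u_{ij}=u_iu_j\), and so on. A coframe \(u_1,\dots,u_4,v_1,\dots,v_4\)
of an \(8\)-dimensional vector space determines the \(4\)-form
\(\Omega=\tfrac12(\sigma_1^2+\sigma_2^2+\sigma_3^2)\), where
\begin{align*}
\sigma_1&=u_{12}+u_{34}+v_{12}+v_{34},\\
\sigma_2&=u_{13}+u_{42}+v_{13}+v_{42},\\
\sigma_3&=u_{14}+u_{23}+v_{14}+v_{23}.
\end{align*}
Its stabiliser in \(\GL(8,\bR)\) is \(\Sp(2)\Sp(1)\)
\cite[Lemma 9.1]{Salamon:book}, and the associated metric makes the
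coframe orthonormal.

\begin{lemma}
\label{lem:form}
Let \(x_1,\dots,x_4,y_1,\dots,y_4\) be a coframe and put
\(z_i=-x_i-y_i\). The form \(\Omega\) determined by
\(u_i=\tfrac12z_i\) and \(v_i=\tfrac1{2\sqrt3}(x_i-y_i)\) satisfies
\begin{equation}
\label{eq:form}
6\Omega=x_{1234}+y_{1234}+z_{1234}
-\tfrac14\Bigl(\sum_{i=1}^4x_iy_i\Bigr)^2.
\end{equation}
\end{lemma}

\begin{proof}
Squaring the \(\sigma_r\) gives
\(\Omega=3u_{1234}+Q+3v_{1234}+\sum_{i<j}u_{ij}v_{ij}\), where
\[
Q=u_{12}v_{34}+u_{34}v_{12}+u_{13}v_{42}+u_{42}v_{13}
+u_{14}v_{23}+u_{23}v_{14}
\]
is the coefficient of \(\lambda^2\) in
\(P(\lambda)=(u_1+\lambda v_1)\cdots(u_4+\lambda v_4)\). We have
\(x_i=-u_i+\sqrt3v_i\), \(y_i=-u_i-\sqrt3v_i\) and \(z_i=2u_i\), so
\begin{align*}
x_{1234}+y_{1234}+z_{1234}&=P(-\sqrt3)+P(\sqrt3)+16u_{1234}\\
&=18u_{1234}+6Q+18v_{1234}.
\end{align*}
Finally, \(x_iy_i=2\sqrt3\,u_iv_i\) gives
\(-\tfrac14(\sum x_iy_i)^2=6\sum_{i<j}u_{ij}v_{ij}\).
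\end{proof}

Now let \(\n\) be a \(7\)-dimensional Lie algebra with a coframe
\(x_1,x_2,x_3\), \(y_1,y_2,y_3\), \(t\). Again put \(z_i=-x_i-y_i\), and
write
\begin{gather*}
X=x_{123},\qquad Y=y_{123},\qquad Z=z_{123},\\
\tau_i=x_iy_i=y_iz_i=z_ix_i,\qquad \omega=\tau_1+\tau_2+\tau_3.
\end{gather*}
Since \(\tau_ix_i=\tau_iy_i=0\), we have
\begin{equation}
\label{eq:primitive}
\omega\,\xi_1\xi_2\xi_3=0\quad\text{whenever }
\xi_i\in\langle x_i,y_i\rangle\text{ for }i=1,2,3.
\end{equation}

\begin{proposition}
\label{prop:criterion}
Let \(N\) be a Lie group whose Lie algebra \(\n\) is nilpotent and
non-Abelian. If \(\n\) has a coframe as above with
\begin{equation}
\label{eq:criterion}
d(X-Y)=d(\omega t),\qquad d\bigl((X+Y)t\bigr)=d(Zt)=0,\qquad
\omega\,d\omega=0,
\end{equation}
then \(\bR\times N\) has a left-invariant harmonic
\(\Sp(2)\Sp(1)\)-structure.
\end{proposition}

\begin{proof}
Let \(s\) be the standard closed \(1\)-form on the factor \(\bR\), and
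put \(x_4=s-t\), \(y_4=-s-t\). Then \(z_4=2t\) and \(x_4y_4=2ts\), so
\eqref{eq:form} becomes
\begin{equation}
\label{eq:split}
6\Omega=(X-Y-\omega t)\,s+(2Z-X-Y)\,t-\tfrac14\omega^2.
\end{equation}
This is closed by \eqref{eq:criterion}. If it were parallel, the metric
would be quaternionic K\"ahler and therefore Einstein
\cite[Theorem 14.39]{Besse}. However, a left-invariant metric on a
non-Abelian nilpotent group has Ricci curvatures of both signs
\cite[Theorem 2.4]{Milnor}.
\end{proof}

\begin{remark}
Here \(v_4=s/\sqrt3\), and the other \(u_i,v_i\) form a coframe of
\(\n\). The metric is thus a product, and \eqref{eq:split} reads
\(\Omega=\alpha\,v_4+\beta\) with \(\alpha\) and \(\beta\) closed forms
on \(N\). Such a pair is a harmonic \(\SO(4)\)-structure in the sense of
\cite{CM}. Our proof therefore also recovers the existence of a
left-invariant structure of this kind on each \(N_i\).
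\end{remark}

\section{Explicit harmonic structures}
\label{sec:explicit}

\subsection{Proof of Theorem \ref{thm:main}}

Left-invariant forms descend to \(\Gamma_i\backslash\LK_i\). By
Proposition~\ref{prop:criterion}, it is enough to find a coframe
satisfying \eqref{eq:criterion} on each \(\n_i\).

\subsubsection{The algebra \(\n_1\)}

Define the coframe by
\[
(n^1,\dots,n^7)=\bigl(x_1-y_1,\ x_1+y_1,\ z_3,\ -t,\ \tfrac12z_2,\
x_2,\ -\tfrac12x_3\bigr).
\]
The structure equations of \(\n_1\) say that \(x_1,y_1,z_3\) are closed
and
\begin{gather*}
dt=-2\tau_1,\qquad dx_2=z_3(x_1-y_1),\qquad dz_2=2z_3z_1,\\
dx_3=-dy_3=(x_1-3y_1)x_2+(x_1+y_1)y_2+2tz_3.
\end{gather*}
In particular, \(dy_2=z_3(x_1+3y_1)\) and \(dZ=0\). The Leibniz rule
gives
\begin{align*}
dX&=-x_1(dx_2)x_3+x_{12}\,dx_3=-\tau_1\tau_3-\tau_1\tau_2+2tx_{12}z_3,\\
dY&=-y_1(dy_2)y_3+y_{12}\,dy_3=\tau_1\tau_3+\tau_1\tau_2-2ty_{12}z_3,\\
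d\omega&=(dx_2)y_2-x_2\,dy_2-z_3\,dx_3=-2(x_{12}+y_{12})z_3.
\end{align*}
Hence \(d(X-Y)\) and \(d(\omega t)\) both equal
\(2t(x_{12}+y_{12})z_3-2\tau_1\omega\). The forms \((X+Y)t\) and \(Zt\)
are closed, because \(d(X+Y)\) and \(dZ\) are divisible by \(t\), while
\(\tau_1X=\tau_1Y=\tau_1Z=0\). Lastly, \(\omega\,d\omega=0\) by
\eqref{eq:primitive}.

\subsubsection{The algebras \(\n_2,\dots,\n_{11}\)}

One computation deals with all ten.

\begin{lemma}
\label{lem:family}
Let \(a,b,c,p,q\in\bR\) and \(m=a+b+c\). Suppose that \(x_1,y_2,t\) are
closed and
\begin{equation}
\label{eq:family}
\begin{aligned}
dy_1&=a\,y_2z_3+t(mx_1+py_3),&\qquad dx_3&=c\,x_1y_2-p\,tx_1,\\
dx_2&=b\,x_1z_3-t(my_2+qx_3),&       dy_3&=-c\,x_1y_2+q\,ty_2.
\end{aligned}
\end{equation}
Then \eqref{eq:criterion} holds.
\end{lemma}

\begin{proof}
Only one term survives in each of \(dX\) and \(dY\):
\[
dX=-m\,tx_1y_2x_3,\qquad dY=m\,tx_1y_2y_3.
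\]
Modulo \(t\), the form \(dz_3\) vanishes and \(dz_1,dz_2\) are divisible
by \(z_3\), so \(dZ\) is divisible by \(t\) as well. Thus \(Xt\), \(Yt\)
and \(Zt\) are closed. Next,
\begin{align*}
d\tau_1&=-a\,x_1y_2z_3+p\,tx_1y_3,\\
d\tau_2&=-b\,x_1y_2z_3+q\,ty_2x_3,\\
d\tau_3&=-c\,x_1y_2z_3-p\,tx_1y_3-q\,ty_2x_3.
\end{align*}
Adding these gives \(d\omega=-m\,x_1y_2z_3\). So \(\omega\,d\omega=0\) by
\eqref{eq:primitive}, and \(d(\omega t)=m\,tx_1y_2z_3=d(X-Y)\).
\end{proof}

\begin{table}[htp]
\centering
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{LLCL}
\toprule
 & (a,b,c,p,q) & m & (n^1,\dots,n^7)\\
\midrule
\n_2    & (1,-1,0,0,0) & 0 & (z_3,\ x_1,\ -y_2,\ x_3,\ t,\ x_2,\ y_1)\\
\n_3    & (1,1,-1,0,0) & 1 & (x_1,\ z_3,\ t,\ y_2,\ x_2,\ -y_1,\ y_3)\\
\n_4    & (1,0,1,0,0)  & 2 & (-z_3,\ y_2,\ 2t,\ x_1,\ y_1,\ x_2,\ y_3)\\
\n_9    & (1,0,0,0,0)  & 1 & (t,\ y_2,\ z_3,\ x_1,\ x_3,\ -x_2,\ y_1)\\
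\n_{10} & (1,1,0,0,0)  & 2 & (x_1,\ y_2,\ z_3,\ -2t,\ x_3,\ x_2,\ y_1)\\
\midrule
\n_5    & (1,-1,1,0,0) & 1 & (y_2-x_1,\ z_3+t,\ y_2+x_1,\ z_3-t,\\
        &              &   & \qquad y_1+x_2,\ 2y_3,\ y_1-x_2)\\
\n_8    & (4,-1,0,0,0) & 3 & (2y_2-x_1,\ 2z_3+3t,\ 2y_2+x_1,\ 2z_3-3t,\\
        &              &   & \qquad x_3,\ y_1+2x_2,\ y_1-2x_2)\\
\midrule
\n_{11} & (0,1,0,1,0)  & 1 & (t,\ x_1,\ x_1+y_3,\ -y_2,\ z_3,\ y_1,\ x_2)\\
\n_6    & (1,-1,1,-1,0)& 1 & (x_1,\ t,\ y_2,\ z_3,\ -y_3,\ -x_2,\ y_1+z_3)\\
\n_7    & (1,1,1,3,3)  & 3 & (x_1-y_2-3t,\ x_1+y_2,\ 6t,\ x_3-y_3,\\
        &              &   & \qquad x_1+y_2-2z_3,\ 2y_1-2x_2+x_3-y_3,\\
        &              &   & \qquad 2z_3-2x_2-2y_1)\\
\bottomrule
\end{tabular}
\medskip
\caption{Parameters and changes of coframe that turn \eqref{eq:family}
into the structure equations of Table~\ref{table:algebras}.}
\label{table:coframes}
\end{table}

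It remains to see that each of \(\n_2,\dots,\n_{11}\) has structure
equations of the form \eqref{eq:family}. Every row of
Table~\ref{table:coframes} is an invertible change of coframe, and we
check that it turns \eqref{eq:family} into the corresponding row of
Table~\ref{table:algebras}. In particular, the Jacobi identity needs no
separate verification.

In the first seven rows \(p=q=0\). Then \(x_1,y_2,z_3,t\) are closed and
\[
dy_1=a\,y_2z_3+m\,tx_1,\quad dx_2=b\,x_1z_3-m\,ty_2,\quad
dx_3=-dy_3=c\,x_1y_2.
\]
For \(\n_2,\n_3,\n_4,\n_9,\n_{10}\) these are already the required
equations, and the table only reorders and rescales the \(1\)-forms. For
\(\n_5\) and \(\n_8\) we have \((a,b)=(k^2,-1)\), with \(k=1\) and
\(k=2\) respectively. These two rows follow from
\[
d(y_1\pm kx_2)=(ky_2\mp x_1)(kz_3\pm mt),
\]
together with \(2\,dy_3=(y_2-x_1)(y_2+x_1)\) in the case of \(\n_5\).

In the last three rows we use \(dz_3=t(px_1-qy_2)\). For \(\n_{11}\), the
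forms \(n^1,\dots,n^4\) are closed and
\begin{gather*}
dn^5=tx_1=n^{12},\qquad dn^6=t(x_1+y_3)=n^{13},\\
dn^7=-ty_2+x_1z_3=n^{14}+n^{25}.
\end{gather*}
For \(\n_6\), the forms \(n^1,n^2,n^3\) are closed and
\begin{align*}
dn^4&=x_1t=n^{12},   & dn^6&=ty_2+x_1z_3=n^{23}+n^{14},\\
dn^5&=x_1y_2=n^{13}, & dn^7&=-ty_3+y_2z_3=n^{25}+n^{34}.
\end{align*}
For \(\n_7\), the forms \(n^1,n^2,n^3\) are again closed and
\begin{align*}
dn^4&=(x_1-y_2-3t)(x_1+y_2)=n^{12},\\
dn^5&=6(x_1-y_2)t=n^{13},\\
dn^6&=(x_1-y_2+3t)(x_1+y_2-2z_3)=n^{15}+n^{35},\\
dn^7&=-2(x_1+y_2)z_3+6t(x_3-y_3)=n^{25}+n^{34}.
\end{align*}
Lemma~\ref{lem:family} therefore applies to all ten algebras, and
Theorem~\ref{thm:main} follows. \qed

\end{document}
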